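\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\title[A short proof of the shape theorem for FPP on RGGs]{A short proof of the shape theorem for first-passage percolation on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson--Gilbert graph; limiting shape; ergodic theorems; Morrey's inequality}
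\subjclass[2020]{Primary: 60K35; Secondary: 60D05, 60F15}

\begin{document}

\begin{abstract}
Assign independent and identically distributed passage times to the edges of the infinite component of a supercritical random geometric graph in $\R^d$. Coletti, de Lima, Hinsen, Jahnel and Valesin gave conditions under which the region reached by time $t$, divided by $t$, converges almost surely to a Euclidean ball. We give a short proof of their theorem that needs no estimate on the graph distance between distant points and no concentration inequality. It rests on a crude bound for the passage time across one unit ball, which is then averaged along straight segments. The argument requires a moment of order greater than $d$, instead of greater than $2d+2$.
\end{abstract}

\maketitle

\section{Introduction, main result and examples}

In first-passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW}, each edge of a graph takes a random time to cross, and one studies the region that can be reached from a given point within time $t$. On $\mathbb{Z}^d$, under mild assumptions, this region grows linearly and has a deterministic limiting shape (see Kesten \cite{Kesten} or Auffinger et al.\ \cite{ADH}).

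Our underlying graph is the random geometric graph (RGG) $\G_{\lambda,r}$ in $\R^d$, $d\ge2$. Its vertices form a homogeneous Poisson point process of intensity $\lambda>0$, and two vertices are adjacent when their distance is less than $r$. For $r$ above a critical value $r_c(\lambda)$, there is almost surely exactly one infinite component $\Hh$ (see Meester and Roy \cite{MR} or Penrose \cite{Penrose}). Coletti et al.\ \cite[Theorem 1.1]{CLHJV} proved a shape theorem for FPP on $\Hh$, and our purpose is to give a simpler proof of it. We do not discuss their separate result on the high-density limit of the Richardson model.

Given the graph, let the passage times $\tau_e$ of its edges be independent copies of a random variable $\tau$ with values in $[0,\infty)$. Let $q(x)$ be the vertex of $\Hh$ nearest to $x\in\R^d$, let $o$ be the origin, and let $H_t$ consist of those $x$ for which the passage time from $q(o)$ to $q(x)$ is at most $t$. We write $B_s(x)$ for the open ball with center $x$ and radius $s$ in the Euclidean norm $\|\cdot\|$, and $\upsilon_d$ for the volume of $B_1(o)$.

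\begin{theorem}[Shape theorem]\label{thm:shape}
Fix $d\ge2$, $\lambda>0$ and $r>r_c(\lambda)$, and assume that
\begin{enumerate}
\item[$(A_1)$] $\p(\tau=0)<1/(\upsilon_d r^d\lambda)$;
\item[$(A_2)$] $\E[\tau^\eta]<\infty$ for some $\eta>d$.
\end{enumerate}
Then there is a constant $\varphi\in(0,\infty)$ with the following property. Almost surely, for every $\varepsilon\in(0,1)$ and all sufficiently large $t$,
\begin{equation}\label{eq:shape}
(1-\varepsilon)B_\varphi(o)\subseteq\frac1t H_t\subseteq(1+\varepsilon)B_\varphi(o).
\end{equation}
\end{theorem}

This contains the theorem of \cite{CLHJV}, where $(A_2)$ is assumed with $\eta>2d+2$.

The proof in \cite{CLHJV} controls passage times between distant points through tail estimates. It takes from Penrose and Pisztora \cite{PP} a large deviation bound for the density of $\Hh$. From Yao et al.\ \cite{YCG} it takes a bound on the holes of $\Hh$, together with a law of large numbers and a large deviation bound for the graph distance. Rosenthal's inequality and a union bound carry the last estimate over to passage times, and two covering arguments make the convergence in Kingman's theorem uniform. The thesis of de Lima \cite{deLima} follows the same route, and de Lima and Valesin \cite{LV} go on to obtain rates of convergence.

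We use none of these estimates. Our only quantitative input from percolation theory is the standard fact that a large box is very likely to contain exactly one large component (Proposition~\ref{prop:box}). This fact says nothing about the lengths of paths. It also underlies the earlier proof, since the large deviation bound of \cite{YCG} is derived from it (see Dubin and Gorski \cite[Section 3]{DG}). We use it once, to show that the passage time across a unit ball has a finite moment of order $\eta$. A deterministic averaging inequality then turns convergence along almost every ray into uniform convergence, from above and from below at the same time. Condition $(A_1)$ enters through a single geometric series. The remaining tools are the Mecke formula and the ergodic theorems of Kingman and Wiener.

The principle that a local moment of order greater than $d$ suffices for a shape theorem is due to Boivin \cite{Boivin}. It was extended by Bj\"orklund \cite{Bjorklund}, and to pseudometrics on $\R^d$ by Ziesche \cite[Theorem 2.1]{Ziesche}, whose work is the closest to our approach. Ziesche also bounds local passage times on tessellations in the manner of our Lemma~\ref{lm:moment}. These shape theorems rest on a maximal inequality for passage times, and we use neither the theorems nor that inequality. Our averaging step is instead the classical proof of Morrey's inequality (see Evans \cite[Section 5.6.2]{Evans}), written for a pseudometric. Morrey's inequality has been combined with the ergodic theorem for a similar purpose in homogenization, for instance by Armstrong and Tran \cite[Section 2]{AT}. Finally, the path count in Lemma~\ref{lm:lower} is the one used in \cite{CLHJV}, and weighting paths exponentially is a classical device.

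Two examples illustrate the hypotheses.

\begin{example}[Richardson's model]
Exponential passage times have no atom at zero and have moments of all orders. Hence, as observed in \cite{CLHJV}, the theorem applies for every $r>r_c(\lambda)$.
\end{example}

\begin{example}[Pareto passage times]
Let $\p(\tau>t)=t^{-\beta}$ for $t\ge1$. The result of \cite{CLHJV} covers $\beta>2d+2$, and Theorem~\ref{thm:shape} covers $\beta>d$. For $0<\beta\le d$ the conclusion is false, by Remark~\ref{rmk:sharp}.
\end{example}

Section~\ref{sec:RGG} lists the results we quote and proves the one lemma we need about the graph. Passage times are treated in Section~\ref{sec:FPP}, which ends with the proof of Theorem~\ref{thm:shape} and the remark just mentioned.

\section{On the Random Geometric Graph}\label{sec:RGG}

Rescaling space preserves $\lambda r^d$, so we assume from now on that $r=1$ and that $\lambda$ exceeds the critical intensity $\lambda_c$. Write $\Poi$ for the Poisson process and $\G=\G_{\lambda,1}$. All edges of $\G$ carry passage times, including those outside $\Hh$.

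The law of the weighted graph is invariant under rotations and under the shifts $\vartheta_x$, which translate it by $-x$. Its restrictions to disjoint sets are independent, so each $\vartheta_x$ with $x\ne o$ is mixing, and hence ergodic. Denote by $\avg{f}{B}$ the Lebesgue average of a function $f$ over a ball $B$. We use three textbook results in the following forms.

\begin{itemize}
\item \emph{Kingman's theorem} \cite[Theorem 10.22]{Kallenberg}. Let $x\neq o$, and let $X_n\ge0$ be integrable random variables with $X_{m+n}\le X_m+X_n\circ\vartheta_{mx}$ a.s. Then $\E[X_n]/n$ has a finite limit, and $X_n/n$ converges a.s.\ to that limit.
\item \emph{Wiener's theorem} \cite[Theorem 10.14]{Kallenberg}. If $Y$ is an integrable random variable, then the average of $Y\circ\vartheta_x$ over $x\in B_n(o)$ converges a.s.\ to $\E[Y]$.
\item \emph{The Mecke formula} \cite[Theorem 4.4]{LP}. For measurable $f\ge0$, summing over $k$-tuples $\mathbf{x}=(x_1,\dots,x_k)$ of distinct points of $\Poi$,
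\[
\E\Big[\sum_{\mathbf{x}}f(\mathbf{x},\Poi)\Big]=\lambda^k\int_{(\R^d)^k}\E\big[f(\mathbf{x},\Poi\cup\{x_1,\dots,x_k\})\big]\,\mathrm{d}\mathbf{x}.
\]
\end{itemize}

Let $\G_n$ be the subgraph of $\G$ induced by the vertices in $\Lambda_n=[-n,n]^d$. Diameters of sets of vertices are measured in the sup norm of $\R^d$. Let $E_n$ be the event that some component $\Cc_n$ of $\G_n$ comes within distance $1$ of every face of $\Lambda_n$, while all other components of $\G_n$ have diameter at most $n/2$. The next statement is \cite[Proposition 10.13]{Penrose} for the side length $s=2n$ and the diameter threshold $\phi_s=s/4$. It originates in \cite{PP}.

\begin{proposition}[Penrose and Pisztora]\label{prop:box}
For $d\ge2$ and $\lambda>\lambda_c$, there is $c>0$ such that $\p(E_n^{\mathrm{c}})\le e^{-cn}$ for all large $n$.
\end{proposition}

Let $V_x$ be the finite set of vertices of $\Hh$ that minimize, among all vertices of $\Hh$, the distance to some point $y$ with $\|y-x\|\le1$. Thus $q(y)\in V_x$ for every such $y$, however ties are broken.

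\begin{lemma}\label{lm:local}
There is a finite connected subgraph $\Cc$ of $\Hh$, determined by $\Poi$, that contains $V_o$ and whose number of edges $L$ has finite moments of all orders.
\end{lemma}

\begin{proof}
Let $N\ge2$ be the least integer such that $E_n$ occurs for all $n\ge N$. Since $\p(N>n)\le\sum_{k\ge n}\p(E_k^{\mathrm{c}})$ for $n\ge2$, the variable $N$ has an exponential tail. Put $M=4dN$ and $\Cc=\Cc_M$.

For $n\ge N$, the graph $\Cc_n$ is a connected subgraph of $\G_{n+1}$ of diameter at least $2n-2>(n+1)/2$, so $\Cc_n\subseteq\Cc_{n+1}$. The union of these graphs is connected and unbounded, so they all lie in $\Hh$. In particular, $\Hh$ has a vertex $w\in\Lambda_N$.

Let $v\in V_o$ be nearest to $y$, where $\|y\|\le1$. Then
\[
\|v\|\le\|y\|+\|y-w\|\le2+\sqrt d\,N\le M/2-1.
\]
Follow a path in $\Hh$ from $v$ to the complement of $\Lambda_M$. The last vertex before its first exit has sup norm greater than $M-1$. Hence the component of $v$ in $\G_M$ has diameter greater than $M/2$, and so it is $\Cc$.

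Finally, $L\le|\Poi\cap\Lambda_{4dN}|^2$. For $p\ge1$, the Cauchy--Schwarz inequality gives
\[
\E[L^p]\le\sum_{n\ge2}\E\big[|\Poi\cap\Lambda_{4dn}|^{4p}\big]^{1/2}\,\p(N=n)^{1/2}.
\]
The sum is finite because the Poisson moments grow polynomially in $n$.
\end{proof}

\section{First-Passage Percolation}\label{sec:FPP}

For a self-avoiding path $\gamma$ in $\G$, let $|\gamma|$ be its number of edges and let $T(\gamma)=\sum_{e\in\gamma}\tau_e$. For $x,y\in\R^d$, let $T(x,y)$ be the infimum of $T(\gamma)$ over such paths from $q(x)$ to $q(y)$. This is a pseudometric on $\R^d$. With $T(x)=T(o,x)$, we have $H_t=\{x:T(x)\le t\}$.

Ties in the definition of $q$ may be broken arbitrarily. A fixed point is a.s.\ not tied, and the tied points lie in countably many hyperplanes, so the choice affects no distribution or Lebesgue integral below.

We begin with the only consequence of $(A_1)$ that we need.

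\begin{lemma}\label{lm:lower}
Under $(A_1)$, there are a constant $a>0$ and an a.s.\ finite random variable $K$ such that
\[
T(x)\ge a\|q(x)-q(o)\|-K\qquad\text{for all }x\in\R^d.
\]
\end{lemma}

\begin{proof}
As $\theta\to\infty$, we have $\E[e^{-\theta\tau}]\to\p(\tau=0)$. We may therefore choose first $\theta>0$ and then $a>0$ so that $\rho:=\lambda\upsilon_d\,\E[e^{\theta(a-\tau)}]<1$. For $k\in\N$, let
\[
S_k=\sum_\gamma e^{\theta(a|\gamma|-T(\gamma))},
\]
where $\gamma$ runs over the finite self-avoiding paths of $\G$ that start in $B_k(o)$. By the Mecke formula, the expected number of such paths with $n$ edges is $k^d(\lambda\upsilon_d)^{n+1}$. Given $\Poi$, the passage times along each of them are independent. Hence
\[
\E[S_k]=\lambda\upsilon_dk^d\sum_{n\ge0}\rho^n<\infty,
\]
and a.s.\ all the $S_k$ are finite.

Take the least integer $k>\|q(o)\|$ and set $K=\theta^{-1}\log S_k$. No term of $S_k$ exceeds the sum, so $T(\gamma)\ge a|\gamma|-K$ for every self-avoiding path $\gamma$ from $q(o)$. If $\gamma$ ends at $q(x)$, then $|\gamma|\ge\|q(x)-q(o)\|$.
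\end{proof}

For upper bounds we use the stationary field
\[
Z(x):=\max_{u,v\in V_x}T(u,v)=Z(o)\circ\vartheta_x.
\]
By the definition of $V_x$,
\begin{equation}\label{eq:step}
T(x,y)\le Z(x)\qquad\text{whenever }\|x-y\|\le1.
\end{equation}

\begin{lemma}\label{lm:moment}
Under $(A_2)$, we have $\E[Z(o)^\eta]<\infty$.
\end{lemma}

\begin{proof}
With $\Cc$ and $L$ as in Lemma~\ref{lm:local}, we have $Z(o)\le\sum_{e\in\Cc}\tau_e$. By convexity, $Z(o)^\eta\le L^{\eta-1}\sum_{e\in\Cc}\tau_e^\eta$. Conditioning on $\Poi$ gives $\E[Z(o)^\eta]\le\E[L^\eta]\,\E[\tau^\eta]<\infty$.
\end{proof}

The last lemma is deterministic, and it is the step that requires $\eta>d$. Put $\alpha=1-d/\eta\in(0,1)$.

\begin{lemma}\label{lm:average}
For all $x\in\R^d$ and $s\ge1$,
\[
\avg{T(x,\cdot)}{B_s(x)}\le\frac{2s}{\alpha}\,\avg{Z^\eta}{B_s(x)}^{1/\eta}.
\]
\end{lemma}

\begin{proof}
Let $m=\lceil s\rceil\le2s$. For $y\in B_s(x)$, cut the segment from $x$ to $y$ into $m$ equal pieces. The triangle inequality and \eqref{eq:step} give
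\[
T(x,y)\le\sum_{k=1}^mZ\big(x+\tfrac km(y-x)\big).
\]
Average over $y\in B_s(x)$. The $k$th term becomes the average of $Z$ over $B_{sk/m}(x)$. By Jensen's inequality and the inclusion $B_{sk/m}(x)\subseteq B_s(x)$,
\[
\avg{Z}{B_{sk/m}(x)}\le\avg{Z^\eta}{B_{sk/m}(x)}^{1/\eta}\le(k/m)^{-d/\eta}\,\avg{Z^\eta}{B_s(x)}^{1/\eta}.
\]
It remains to note that $\sum_{k=1}^m(k/m)^{-d/\eta}\le m\int_0^1t^{-d/\eta}\,\mathrm{d}t=m/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
We first consider fixed rays. Let $e_1$ be a unit vector. By \eqref{eq:step} and Lemma~\ref{lm:moment}, each $T(y)$ is integrable. By rotation invariance and \eqref{eq:step}, its mean differs from $\E[T(\lfloor\|y\|\rfloor e_1)]$ by at most $\E[Z(o)]$. Kingman's theorem, applied to $X_n=T(ny)$, thus shows that $\mu:=\lim_n\E[T(ne_1)]/n$ exists and is finite, and that for each fixed $y\in\R^d$,
\begin{equation}\label{eq:ray}
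T(ny)/n\longrightarrow\mu\|y\|\qquad\text{a.s.}
\end{equation}
Since $q(ne_1)-ne_1$ has the same law as $q(o)$, the ratio $\|q(ne_1)-q(o)\|/n$ tends to $1$ in probability. Lemma~\ref{lm:lower} therefore gives $\mu\ge a>0$.

We next make the convergence uniform. Define
\[
u_n(y)=\min\Big\{1,\ \Big|\frac{T(ny)}n-\mu\|y\|\Big|\Big\},
\qquad
W=\sup_{n\in\N}\,\avg{Z^\eta}{B_{2n}(o)}^{1/\eta}.
\]
By \eqref{eq:ray} and Fubini's theorem, a.s.\ $u_n\to0$ Lebesgue-almost everywhere, and then $\avg{u_n}{B_2(o)}\to0$ by bounded convergence. By Lemma~\ref{lm:moment} and Wiener's theorem, $W<\infty$ a.s. Fix a realization with these two properties.

Let $\delta\in(0,1)$, $n\ge1/\delta$ and $\|x\|\le1$. For $y\in B_\delta(x)$, the triangle inequality gives
\[
u_n(x)\le u_n(y)+\frac{T(nx,ny)}{n}+\mu\delta.
\]
We average this over $y\in B_\delta(x)$. As $B_\delta(x)\subseteq B_2(o)$, we have
\[
\avg{u_n}{B_\delta(x)}\le(2/\delta)^d\avg{u_n}{B_2(o)}
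\quad\text{and}\quad
\avg{Z^\eta}{B_{n\delta}(nx)}\le(2/\delta)^dW^\eta.
\]
Applying Lemma~\ref{lm:average} to the ball $B_{n\delta}(nx)$, we obtain
\[
\sup_{\|x\|\le1}u_n(x)\le(2/\delta)^d\avg{u_n}{B_2(o)}+\frac{4W}{\alpha}\,\delta^\alpha+\mu\delta.
\]
Letting $n\to\infty$ and then $\delta\to0$ shows that the left-hand side tends to zero. Writing $z=nx$ with $n=\lceil\|z\|\rceil$, we conclude that
\begin{equation}\label{eq:uniform}
\lim_{\|z\|\to\infty}\frac{T(z)}{\|z\|}=\mu.
\end{equation}

Finally, set $\varphi=1/\mu$ and let $\varepsilon\in(0,1)$. The function $T$ is bounded on bounded sets, since $q$ takes finitely many values there. By \eqref{eq:uniform}, there is thus a finite $R$ such that $|T(z)-\mu\|z\||\le\frac\varepsilon2\mu\|z\|+R$ for all $z$. For all large $t$, it follows that
\begin{align*}
\|z\|<(1-\varepsilon)\varphi t&\quad\Longrightarrow\quad T(z)\le(1+\tfrac\varepsilon2)(1-\varepsilon)t+R<t,\\
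\|z\|\ge(1+\varepsilon)\varphi t&\quad\Longrightarrow\quad T(z)\ge(1-\tfrac\varepsilon2)(1+\varepsilon)t-R>t.
\end{align*}
These implications give the two inclusions in \eqref{eq:shape}.
\end{proof}

\begin{remark}\label{rmk:sharp}
The threshold $d$ in $(A_2)$ cannot be lowered, because $\Hh$ has many vertices of degree one. Indeed, with positive probability the graph induced on $\Poi\setminus B_1(o)$ has an infinite component with a vertex $w\in B_2(o)$, since this happens whenever $\Hh$ has a vertex in $B_1(o)$. Given such a configuration, with positive probability $\Poi\cap B_1(o)$ is a single point, adjacent to $w$. By the Mecke formula, the vertices of degree one in $\Hh$ then have positive intensity.

List them as $v_1,v_2,\dots$ by increasing norm. Wiener's theorem gives $\|v_j\|=O(j^{1/d})$. Their edges are distinct, and $T(v_j)$ is at least the passage time of the edge at $v_j$ unless $v_j=q(o)$. If $\E[\tau^d]=\infty$, then $\sum_j\p(\tau>bj^{1/d})=\infty$ for every $b>0$. The second Borel--Cantelli lemma, applied given $\Poi$, yields $\limsup_jT(v_j)/\|v_j\|=\infty$ a.s., so the first inclusion in \eqref{eq:shape} fails for every $\varphi>0$. Our argument does not decide whether $\E[\tau^d]<\infty$ can replace $(A_2)$.
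\end{remark}

\end{document}
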